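\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp dimension comparison for Sobolev surfaces]{The sharp form of Gromov's dimension comparison estimate for Sobolev surfaces}
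\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, for every $p\ge1$, the least Hausdorff dimension of a $W^{1,p}$ hypersurface in an equiregular Carnot-Carath\'eodory space. In particular, Gromov's estimate holds for all these hypersurfaces if and only if $p$ is at least the codimension of the horizontal distribution. In stratified groups we also find the least dimension of $n$-dimensional $W^{1,p}$ surfaces, when the step is two or $p\ge n-1$. The proofs rest on exterior differentiation at the critical exponent and on a construction of continuous Sobolev mappings with maximal rank and small image.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth hypersurface cannot be everywhere tangent to a bracket generating distribution. We study how much of this obstruction survives for hypersurfaces of Sobolev class, measuring it by the Hausdorff dimension $\dim_H$ with respect to the sub-Riemannian distance $\rho$.

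Let $M$ be an equiregular Carnot-Carath\'eodory space of topological dimension $q$ and Hausdorff dimension $Q$. By a theorem of Gromov, \cite[2.1]{Gromov}, compact sets $T\subset M$ of topological dimension $q-1$ satisfy
\begin{equation}\label{Gromov}
\dim_H T\ge Q-1 .
\end{equation}
For $(q-1)$-rectifiable sets this may fail, as shown in the first Heisenberg group by the BV graphs of \cite{BT}, \cite{BHT}. It is therefore natural to consider the following intermediate class. A {\em $W^{1,p}$ surface of dimension $n$} is a mapping $f\in W^{1,p}_\loc(\Omega,M)$, defined at every point of a nonempty open set $\Omega\subset\R^n$, whose differential has rank $n$ almost everywhere. We call it a {\em hypersurface} when $n=q-1$.

Magnani, Mal\'y and Mongodi proved \eqref{Gromov} for $W^{1,1}$ hypersurfaces of Heisenberg groups, \cite{MMM}. Magnani and Zapadinskaya then treated all stratified groups, \cite{MZ}. If $m_1$ is the rank of the horizontal distribution, they obtained $\cH_\rho^{Q-1}(f(\Omega))>0$ for $p>q-m_1$, and also for $p=1$ when $m_1=q-1$. To our knowledge this is the best available result. It leaves undecided the critical exponent, the whole range below it, and the case of spaces that are not groups.

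Our main theorem settles these three questions. We write $H^1\subset\cdots\subset H^\iota=TM$ for the flag generated by the horizontal distribution $H^1$, with $\iota\ge2$, and $m_j$ for the rank of $H^j$.

\begin{theorem}[Sharp dimension comparison]\label{main}
Let $1\le p<\infty$ and let $j$ be the least positive integer such that $p\ge q-m_j$.
\begin{enumerate}
\item Every $W^{1,p}$ hypersurface $f:\Omega\to M$ satisfies $\cH_\rho^{Q-j}(f(\Omega))>0$.
\item There is a continuous mapping $f:[0,1]^{q-1}\to M$ of class $W^{1,p}$, with differential of rank $q-1$ a.e., such that $\dim_H f([0,1]^{q-1})=Q-j$.
\end{enumerate}
In particular, \eqref{Gromov} holds for the images of all $W^{1,p}$ hypersurfaces if and only if $p\ge q-m_1$.
\end{theorem}

For instance, in the Engel group $Q=7$, and the least dimension is $5$ for $1\le p<2$ and $6$ for $p\ge2$. No null set is discarded in (2). Thus, by Gromov's theorem, for $j\ge2$ the image has topological dimension less than $q-1$, although $f$ is continuous and has maximal rank a.e.

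Three results enter the proof. The first one was proved in \cite{MMM}, \cite{MZ} for $k=1$, and in \cite{MZ} for $k>1$ under the assumption $f\in W^{1,p}_\loc$ with $p>k$.

\begin{theorem}[Exterior differentiation]\label{ext}
Let $1\le k<n$, let $\Omega\subset\R^n$ be open and let $f\in W^{1,k}_\loc(\Omega,\R^\nu)$. If $\eta$ is a $k$-form of class $C^1$ on $\R^\nu$ and $f^*\eta=0$ a.e., then $f^*(d\eta)=0$ a.e.
\end{theorem}

We keep the blow-up scheme of those papers. The uniform convergence on spheres used there is lost at the critical exponent, and we replace it with the isoperimetric inequality. For related blow-up arguments on distributional Jacobians, see \cite{Muller}, \cite{DG}.

The second result is a theorem of Frobenius type, valid in every codimension. A subspace $T\subset T_xM$ induces a graded subspace $\gr T$ of the tangent Lie algebra $\cg_x$, see Section~\ref{S:degree}. Let $\ct=\bigoplus\ct_i$ be a graded subspace, and list the degrees of a homogeneous basis as $a_1\ge\cdots\ge a_n$. We set $w_k(\ct)=a_1+\cdots+a_k$ and $\deg\ct=w_n(\ct)$. We say that $\ct$ is {\em $k$-closed} if
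\[
[\ct_i,\ct_j]\subset\ct\qquad\text{whenever } i+j>a_k .
\]
Of two distinct basis vectors, one has degree at least $a_{n-1}$. Hence the $(n-1)$-closed subspaces are exactly the graded subalgebras.

\begin{theorem}\label{frob}
Let $1\le k<n\le q$, let $f:\Omega\to M$ be a $W^{1,k}$ surface of dimension $n$ and set $T_y=df_y(\R^n)$. Then $\gr T_y$ is $k$-closed at a.e.\ point $y$ where $w_k(\gr T_y)$ equals its essential maximum. Consequently $\cH_\rho^\beta(f(\Omega))>0$, where $\beta$ is the least degree of an $n$-dimensional $k$-closed subspace of some $\cg_x$.
\end{theorem}

For $C^{1,1}$ submanifolds of stratified groups, Magnani and Vittone showed that the tangent cone at a point of maximum degree is a subgroup, \cite{MV}. Stokes' theorem has recently been used to obtain an algebraic constraint on $C^1$ surfaces of the Engel group, \cite{CEM}. Frobenius theorems for other classes of weak surfaces can be found in \cite{AMS}, \cite{AMM}.

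The third result provides the examples, and takes most of our work. Define the degrees $d_1\le\cdots\le d_q$ by $d_i=j$ for $m_{j-1}<i\le m_j$, where $m_0=0$. Then $Q=d_1+\cdots+d_q$. We set
\[
D^-_m=d_1+\cdots+d_m,\qquad D^+_m=d_{q-m+1}+\cdots+d_q .
\]

\begin{theorem}[Sobolev surfaces with small image]\label{constr}
Let $1\le k<n\le q$, $1\le p<k+1$ and $D=D^-_{n-k}+D^+_k$. There is a continuous mapping $f:[0,1]^n\to M$ of class $W^{1,p}$, with differential of rank $n$ a.e., such that
\[
\dim_H f([0,1]^n)\le\max\{D,D^+_{k+1}\}.
\]
Moreover, $f$ maps a subset of full measure onto a set of $\sigma$-finite $\cH_\rho^D$ measure.
\end{theorem}

The construction alternates two operations. The first lowers the rank of a mapping to $k$ on most of the domain, at a bounded cost in energy. It is a version of the Federer--Fleming projection, \cite{FF}, whose use for Sobolev mappings is well known, see \cite{Haj}. The same threshold $k+1$ appears for the low rank homeomorphisms of \cite{FMO}. The second operation raises the rank to $n$ on a large Cantor set, adding only directions of least degree. Its models are the Lusin type constructions of \cite{Alberti}, \cite{Balogh} and the horizontal fractals of \cite{BT}, \cite{BTW}. The gaps of the Cantor set would have too large an image, so we push them into a set of Euclidean dimension $k+1$, preserving continuity.

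These results also give exact values in higher codimension. In a stratified group, let $\Delta(n,p)$ be the infimum of $\dim_Hf(\Omega)$ over all $W^{1,p}$ surfaces of dimension $n$. Let $Q_n$ be the least Hausdorff dimension of a homogeneous subgroup of topological dimension $n$.

\begin{theorem}\label{codim}
Let $M$ be a stratified group and let $2\le n\le q$.
\begin{enumerate}
\item If $p\ge n-1$, then $\Delta(n,p)=Q_n$.
\item If the step is two and $1\le p<n-1$, then
\[
\Delta(n,p)=\min\bigl\{Q_n,\ n+\max\{\lfloor p\rfloor,\,n-m_1\}\bigr\}.
\]
\end{enumerate}
In both cases the infimum is attained by a continuous mapping.
\end{theorem}

We do not determine $\Delta(n,p)$ when $\iota\ge3$, $n\le q-2$ and $p<n-1$ all hold. There Theorems~\ref{frob} and~\ref{constr} give bounds from both sides, and Example~\ref{ex} shows that the lower one need not be attained.

\section{Exterior differentiation at the critical exponent}

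The following classical estimate of Wente type makes the oriented integral on $k$-spheres continuous in $W^{1,k}$.

\begin{lemma}\label{wente}
Let $S$ be the unit sphere of $\R^{k+1}$. The multilinear form
\[
\cJ(g_0,\ldots,g_k)=\int_S g_0\,dg_1\wedge\cdots\wedge dg_k,
\]
defined on smooth functions, extends continuously to $W^{1,k}(S)^{k+1}$. The extension is given by the same integral if $g_0$ is bounded, and it vanishes if $g_0$ is constant.
\end{lemma}

\begin{proof}
Extend $g=(g_0,\ldots,g_k)$ smoothly to the closed unit ball, and let $u:\R^{k+1}\to\Z$ be the Brouwer degree of the extension. By Stokes' theorem $\cJ(g)=\int u$, and the total variation of $u$ is at most $\int_S|dg|^k$. Since $u$ is integer valued, the Sobolev inequality for BV functions gives
\[
|\cJ(g)|\le\int|u|^{\frac{k+1}{k}}\le C\Bigl(\int_S|dg|^k\Bigr)^{\frac{k+1}{k}}.
\]
If some $g_i$ is constant, then $\cJ(g)=0$. Otherwise we normalize each $g_i$ and obtain $|\cJ(g)|\le C\prod_i\|dg_i\|_{L^k(S)}$. This yields the extension.

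If $g_0$ is bounded, we can choose smooth approximations of $g_0$ that are uniformly bounded and converge a.e. The approximations of $dg_1\wedge\cdots\wedge dg_k$ converge in $L^1$, so the integrals converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Multiplying $\eta$ by cut-off functions equal to one on larger and larger balls, we may assume that $\eta=\sum_J\eta_J\,dx_J$ has compact support. Then the functions $\varphi_J=\eta_J\circ f$ are bounded and belong to $W^{1,k}_\loc(\Omega)$.

We write $u^{z,r}(y)=(u(z+ry)-u(z))/r$. For a.e.\ $z\in\Omega$, the $L^k$-differentiability of Sobolev functions and Lebesgue's theorem, \cite{EG}, give
\[
f^{z,r}\to A:=df_z,\qquad \varphi_J^{z,r}\to\ell_J:=(d\eta_J)_{f(z)}\circ A\qquad\text{in }W^{1,k}(B(0,2))
\]
as $r\to0$. Fix such a point $z$. The hypothesis becomes
\begin{equation}\label{rescaled}
\sum_J\bigl(\varphi_J(z)+r\,\varphi_J^{z,r}\bigr)\,df^{z,r}_J=0\qquad\text{a.e.\ in }B(0,2),
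\end{equation}
where $df_J=df_{j_1}\wedge\cdots\wedge df_{j_k}$ for $J=(j_1,\ldots,j_k)$.

Let $S$ be the unit sphere of a $(k+1)$-dimensional subspace $\Pi\subset\R^n$. Choose $r_i\to0$ so fast that the above errors in $W^{1,k}$ are summable. Fubini's theorem gives
\[
\int_{B(0,1)}\int_{S+b}|u|\,d\cH^k\,db\le C\int_{B(0,2)}|u| .
\]
Hence, for a.e.\ $b\in B(0,1)$, the functions $f^{z,r_i}$ and $\varphi_J^{z,r_i}$ restrict to elements of $W^{1,k}(S+b)$, their differentials restrict accordingly, they converge in this space, and \eqref{rescaled} holds a.e.\ on $S+b$ for every $r_i$.

We integrate \eqref{rescaled} on one such sphere. By Lemma~\ref{wente} the terms containing the constants $\varphi_J(z)$ vanish. Dividing by $r_i$ and using the lemma again, we get
\[
0=\lim_{i\to\infty}\sum_J\int_{S+b}\varphi_J^{z,r_i}\,df_J^{z,r_i}=\sum_J\int_{S+b}\ell_J\,dA_J .
\]
By Stokes' theorem, the constant form $\sum_Jd\ell_J\wedge dA_J=(f^*d\eta)_z$ vanishes on $\Pi$. Since $\Pi$ is arbitrary, the proof is complete.
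\end{proof}

\section{Degrees and Hausdorff measures}\label{S:degree}

Throughout, $M$ is a connected smooth manifold, embedded as a closed submanifold of some $\R^\nu$. The space $W^{1,p}_\loc(\Omega,M)$ consists of the mappings of $W^{1,p}_\loc(\Omega,\R^\nu)$ with values in $M$. They satisfy $df_y(\R^n)\subset T_{f(y)}M$ a.e.

Equiregularity means that the $H^j$ are smooth subbundles, with $H^{j+1}=H^j+[H^1,H^j]$. We set $H^0=0$ and $H^j=TM$ for $j>\iota$. Since $\iota\ge2$, we have $m_1\ge2$. The bracket of vector fields makes
\[
\cg_x=V_1\oplus\cdots\oplus V_\iota,\qquad V_j=H^j_x/H^{j-1}_x,
\]
a graded Lie algebra with $[V_1,V_j]=V_{j+1}$. The distance $\rho$ is the length distance of horizontal curves, for a fixed smooth metric on $H^1$. A stratified group is identified with $\R^q$. In that case each $\cg_x$ is its Lie algebra and every homogeneous distance is equivalent to $\rho$.

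For a subspace $T\subset T_xM$, we let $\gr T\subset\cg_x$ be the direct sum of the images of $T\cap H^j_x$ in $V_j$. We write $w_k(T)=w_k(\gr T)$ and $\deg T=\deg\gr T$.

A local frame $X_1,\ldots,X_q$ is {\em adapted} if each $X_i$ is a section of $H^{d_i}$. We denote by $\eta_1,\ldots,\eta_q$ the dual forms. For an increasing multi-index $I=(i_1,\ldots,i_k)$ we put $\eta_I=\eta_{i_1}\wedge\cdots\wedge\eta_{i_k}$, $|I|=k$ and $d(I)=d_{i_1}+\cdots+d_{i_k}$. The frame identifies $T_xM$ with $\cg_x$, and so it grades multivectors by degree.

Each $T$ has a basis $v_1,\ldots,v_n$, with $v_i\in H_x^{a_i}$ and $a_1\ge\cdots\ge a_n$, whose classes $\bar v_i\in V_{a_i}$ form a basis of $\gr T$. For $J\subset\{1,\ldots,n\}$, the component of highest degree of $v_J=\bigwedge_{i\in J}v_i$ is $\bar v_J\ne0$, and its degree is $a(J)=\sum_{i\in J}a_i$. Therefore
\begin{equation}\label{wk}
w_k(T)=\max\{d(I): |I|=k,\ \eta_I|_T\ne0\}.
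\end{equation}

By a {\em chart} we mean a coordinate ball $O\subset M$, identified with a ball of $\R^q$, such that the coordinates and an adapted frame are defined near $\overline O$. Let $\Theta_b(x)$ be the flow at time one of $\sum b_iX_i$ starting from $x$, and let $\|b\|=\max|b_i|^{1/d_i}$. We use the ball-box theorem, \cite{NSW}, \cite{Gromov}: there is $c\ge1$ such that, for all $x$ near $\overline O$ and all sufficiently small $\eps$,
\begin{equation}\label{ballbox}
\{\Theta_b(x):\|b\|<\eps/c\}\subset B_\rho(x,\eps)\subset\{\Theta_b(x):\|b\|<c\,\eps\}.
\end{equation}
The mappings $b\mapsto\Theta_b(x)$ are diffeomorphisms near the origin and depend smoothly on $x$. In particular, $B_\rho(x,\eps)$ has volume comparable to $\eps^Q$.

We denote Lebesgue measure by $|\cdot|$. Lipschitz constants always refer to Euclidean distances. A set is {\em countably $m$-rectifiable} if it is a countable union of Lipschitz images of bounded subsets of $\R^m$; no exceptional null set is allowed. The next two lemmas are standard in groups, see \cite{BTW}, \cite{MMM}.

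\begin{lemma}\label{cover}
Let $1\le m\le q$, let $Z\subset\R^m$ be bounded and let $\gamma:Z\to O$ be Lipschitz. For small $\eps$, the set $\gamma(Z)$ can be covered by $C\eps^{-D_m^+}$ balls $B_\rho(x,\eps)$, where $C$ depends only on the chart and on bounds for $\Lip\gamma$ and $\diam Z$. In particular, countably $m$-rectifiable subsets of $O$ have dimension $\dim_H\le D_m^+$.
\end{lemma}

\begin{proof}
Let $j=d_{q-m+1}$ and split $\gamma(Z)$ into $C\eps^{-jm}$ pieces of Euclidean diameter at most $\eps^j$. Fix a piece $W$ and a point $x\in W$.

Take a horizontal curve of length less than $\eps$ starting in $W$, and the curve with the same controls starting at $x$. By Gronwall's inequality they stay within Euclidean distance $C\eps^j$. So, by \eqref{ballbox}, all balls $B_\rho(x',\eps)$ with $x'\in W$ lie in
\[
\bigl\{\Theta_b(x): |b_i|\le C\eps^{\min\{d_i,j\}}\text{ for all }i\bigr\}.
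\]
Comparing volumes, an $\eps$-separated subset of $W$ has at most $C\eps^{-\sum_i(d_i-j)_+}$ points. Finally, $jm+\sum_i(d_i-j)_+=D^+_m$.
\end{proof}

\begin{lemma}\label{mass}
Let $f:\Omega\to M$ be a $W^{1,1}$ surface of dimension $n$. If $\deg df_y(\R^n)\ge\beta$ on a set of positive measure, then $\cH_\rho^\beta(f(\Omega))>0$.
\end{lemma}

\begin{proof}
We use the $C^1$ Lusin approximation of Sobolev mappings, \cite{EG}, and \eqref{wk}. They give a chart $O$, a $C^1$ mapping $g:\R^n\to\R^q$, a multi-index $I$ with $|I|=n$ and $d(I)\ge\beta$, and a set $E$ of positive measure on which $f=g\in O$ and $g^*\eta_I\ne0$. Let $y_0\in E$ be a density point and let $x_0=g(y_0)$.

Define $\pi_x$ near $x$ by $\pi_x(\Theta_b(x))=(b_i)_{i\in I}$. The differential of $\pi_{x_0}$ at $x_0$ is $(\eta_i)_{i\in I}$, so $\pi_{x_0}\circ g$ has invertible differential at $y_0$. By continuity, there is a ball $B$ centered at $y_0$ on which the mappings $\pi_x\circ g$, for $x\in g(B)$, are uniformly bi-Lipschitz. Then \eqref{ballbox} yields
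\[
|B\cap g^{-1}(B_\rho(x,\eps))|\le C\eps^{d(I)}\le C\eps^\beta
\]
for $x\in g(B)$ and small $\eps$. It follows that $0<|E\cap B|\le C\,\cH_\rho^\beta(f(E\cap B))$.
\end{proof}

\section{Brackets of tangent vectors to Sobolev surfaces}

In this section we prove Theorem~\ref{frob}. Its algebraic content is the following lemma.

\begin{lemma}\label{algebra}
Let $T\subset T_xM$ have dimension $n>k$. Suppose that $(d\eta_I)_x$ vanishes on $T$ whenever $|I|=k$ and $d(I)>w_k(T)$. Then $\gr T$ is $k$-closed.
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_n$ as in Section~\ref{S:degree}, and extend them to vector fields $Y_1,\ldots,Y_n$ with constant coefficients in the frame. Let $J\subset\{1,\ldots,n\}$ have $k+1$ elements and satisfy $a(J)>w_k(T)$. The value of $\eta_I$ on any $k$ of the fields $Y_i$ is constant. Hence Cartan's formula gives
\[
d\eta_I(v_J)=\eta_I(\xi),\qquad \xi=\sum_{\substack{i,j\in J\\ i<j}}\pm[Y_i,Y_j](x)\wedge v_{J\setminus\{i,j\}},
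\]
with signs independent of $I$. Applying the hypothesis to all $I$ with $d(I)=a(J)$, we see that the component of $\xi$ of degree $a(J)$ vanishes. Since $[Y_i,Y_j](x)\in H_x^{a_i+a_j}$, this means that
\[
\sum_{\substack{i,j\in J\\ i<j}}\pm[\bar v_i,\bar v_j]\wedge\bar v_{J\setminus\{i,j\}}=0 .
\]
Fix $i<j$ in $J$ and take the exterior product with $\bar v_i\wedge\bar v_j$. Only one term survives, and we get $[\bar v_i,\bar v_j]\wedge\bar v_J=0$. Thus $[\bar v_i,\bar v_j]\in\gr T$.

It remains to show that every pair $i<j$ with $a_i+a_j>a_k$ lies in such a set $J$. If $i\ge k$, take $J=\{1,\ldots,k-1,i,j\}$, so that $a(J)=w_k(T)-a_k+a_i+a_j$. If $i<k$, take $J=\{1,\ldots,k\}\cup\{\max\{j,k+1\}\}$. In both cases $a(J)>w_k(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frob}]
By \eqref{wk}, the function $y\mapsto w_k(T_y)$ is measurable. It takes finitely many values, so its essential maximum $w$ is attained on a set $E$ of positive measure.

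Let $O$ be a chart, and let $\phi$ be a cut-off function equal to one near $\overline O$, with compact support in the domain of the frame. If $|I|=k$ and $d(I)>w$, then $f^*(\phi\,\eta_I)=0$ a.e.\ in $\Omega$, again by \eqref{wk}. We extend $\phi\,\eta_I$ to a smooth form on $\R^\nu$ and apply Theorem~\ref{ext}. This gives $f^*(d\eta_I)=0$ a.e.\ in $f^{-1}(O)$. By Lemma~\ref{algebra}, $\gr T_y$ is $k$-closed for a.e.\ $y\in E\cap f^{-1}(O)$.

Countably many charts cover $M$, so the first assertion is proved. The second one follows from Lemma~\ref{mass}.
\end{proof}

\section{Raising the rank on Cantor sets}

In this section and in the next one we fix $k,n,p,D$ as in Theorem~\ref{constr}, along with a chart $O$. We put $e=n-k$ and denote by $X(x)$ the matrix with columns $X_1(x),\ldots,X_e(x)$. Vectors $b\in\R^e$ are regarded as vectors of $\R^q$ by adding zeros.

\begin{lemma}\label{model}
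Let $x_0\in O$. There are a closed set $K\subset\R^e$, of density one at the origin, and a Lipschitz mapping $F:W\to O$, defined on a neighborhood of $(x_0,0)\in\R^q\times\R^e$, with the following properties.
\begin{enumerate}
\item $F(x_0,0)=x_0$, and the Lipschitz constant of $F(x,t)-x-X(x_0)t$ on the ball of center $(x_0,0)$ and radius $r$ tends to zero with $r$.
\item $\cH^D_\rho\bigl(F(W\cap(Z\times K))\bigr)<\infty$ for every affine $k$-plane $Z\subset\R^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\ge1$, let $\kappa_l:\R\to\R$ be the continuous function that equals $m\in\Z$ where $|\xi-m|\le\frac12-\frac1{4l^2}$, and is affine on the remaining intervals. Then $|\kappa_l(\xi)-\xi|\le\frac12$ and $\Lip\kappa_l=2l^2$. For $t\in[-\frac12,\frac12]^e$ we set
\[
\sigma_0(t)=0,\qquad\sigma_l(t)=\bigl(3^{-ld_i}\kappa_l(3^{ld_i}t_i)\bigr)_{1\le i\le e},\qquad b_l=\sigma_l-\sigma_{l-1}.
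\]
Thus $\|b_l\|\le3^{1-l}$ and $\Lip b_l\le4l^2$. We define
\[
K=\Bigl\{t\in\R^e:\dist(3^{ld_i}t_i,\Z)\le\tfrac12-\tfrac1{4l^2}\ \text{ for all }l\ge1,\ i\le e\Bigr\}.
\]
For small $r$, let $l(r)$ be the largest integer with $4r\le3^{-l(r)\iota}$. If $l\le l(r)$, then on $[-r,r]^e$ we have $\sigma_l=0$, and the conditions of level $l$ in the definition of $K$ are satisfied. For any $l$, these conditions exclude at most a proportion $C/l^2$ of $[-r,r]^e$. Since $l(r)\to\infty$ as $r\to0$, the set $K$ has density one at the origin.

Now we set
\[
G_{l,t}=\Theta_{b_l(t)}\circ\cdots\circ\Theta_{b_1(t)},\qquad F_N(x,t)=\Theta_{t-\sigma_N(t)}(G_{N,t}(x)).
\]
Near $(x_0,0)$ both $F_N(x,t)$ and $G_{N,t}(x)$ converge uniformly to the same limit $F(x,t)$, and $F(x,0)=x$.

To prove (1), let $|x-x_0|<r$, $|t|<r$ and $N>l(r)$. In this paragraph only, $b_{N+1}$ stands for $t-\sigma_N(t)$, so that $\sum_{l\le N+1}b_l=t$. We have
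\[
D_x\Theta_b(x)=\mathrm{Id}+O(|b|),\qquad D_b\Theta_b(x)=X(x)+O(|b|).
\]
The point reached after $l$ flows is within $C3^{-l}$ of $F_N(x,t)$, and the composition of the later flows has differential $\mathrm{Id}+O(3^{-l})$. By the chain rule, $D_xF_N=\mathrm{Id}+O(3^{-l(r)})$ and, almost everywhere,
\[
D_tF_N=\sum_{l=l(r)+1}^{N+1}\bigl(X(F_N)+O(3^{-l})\bigr)Db_l=X(F_N)+O\Bigl(\sum_{l>l(r)}l^23^{-l}\Bigr).
\]
These estimates are uniform in $N$. They prove (1), and also that the mappings $G_{l,t}$ are uniformly Lipschitz near $x_0$.

To prove (2), let $t\in K\cap[-\frac12,\frac12]^e$. The $i$-th component of $\sigma_l(t)$ is the multiple of $3^{-ld_i}$ nearest to $t_i$. Since $3$ is odd, the intervals on which these roundings are constant are nested as $l$ varies. Hence $\sigma_l(t)$ determines $\sigma_1(t),\ldots,\sigma_{l-1}(t)$, and there are at most $3^{lD_e^-}$ distinct mappings $G_{l,t}$ with $t\in K$.

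By Lemma~\ref{cover}, each of them sends the part of $Z$ near $x_0$ into $C3^{lD_k^+}$ balls of radius $3^{-l}$. By \eqref{ballbox},
\[
\rho(F(x,t),G_{l,t}(x))\le C\sum_{l'>l}\|b_{l'}(t)\|\le C3^{-l}.
\]
So, for every large $l$, the set in (2) is covered by $C3^{lD}$ balls of radius $C3^{-l}$.
\end{proof}

For a locally Lipschitz mapping $f$ we write
\[
\lip f(y)=\lim_{r\to0}\Lip\bigl(f|_{B(y,r)}\bigr).
\]
This function is upper semicontinuous, it bounds the operator norm of $Df$, and it obeys the usual inequalities for products and compositions. All cubes below are open, with sides parallel to the axes.

\begin{proposition}\label{raise}
Let $V\subset\R^n$ be open and let $f:V\to O$ be locally Lipschitz, with countably $k$-rectifiable image. For a.e.\ $y_0\in V$, every $\theta\in(0,\frac12)$ and every sufficiently small cube $P$ centered at $y_0$, there are a compact totally disconnected set $E\subset P$ and a Lipschitz mapping $g:\overline P\to O$ such that
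\begin{enumerate}
\item $g=f$ on $\partial P$ and $\Lip g\le C(1+\lip f(y_0))$;
\item $|P\setminus E|\le C\theta|P|$;
\item $Dg$ has rank $n$ a.e.\ in $E$, and $\cH_\rho^D(g(E))<\infty$.
\end{enumerate}
The constant $C$ depends only on $n$.
\end{proposition}

\begin{proof}
The area formula on $(k+1)$-dimensional slices shows that $Df$ has rank at most $k$ a.e. Let $y_0$ be a point of differentiability with this property. We may assume $y_0=0$, and we put $x_0=f(0)$.

Write $Df(0)=A_0\pi$, with $\pi:\R^n\to\R^k$ linear and onto. Since $k+e\le q$, there are linear mappings $A_1:\R^k\to\R^q$ arbitrarily close to $A_0$ such that the $q\times n$ matrix $(A_1,X(x_0))$ is injective. There are also arbitrarily small linear mappings $B:\R^n\to\R^e$ such that $(\pi,B)$ is invertible. We choose them so that the injective mapping $A=A_1\pi+X(x_0)B$ satisfies $|A-Df(0)|<\theta$. With $F$ and $K$ given by Lemma~\ref{model}, we set
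\[
g_0(y)=F(x_0+A_1\pi y,\,By).
\]
The Lipschitz constant of $g_0-A$ on $P$ tends to zero with the side $r$ of $P$. Hence, for small $r$, the differential $Dg_0$ is injective a.e.\ in $P$, and there we have
\[
|g_0-f|\le C\theta r,\qquad \Lip f,\ \Lip g_0\le1+\lip f(0).
\]

Take a cut-off function $\zeta$ with compact support in $P$, equal to one on $(1-\theta)P$, with $\Lip\zeta\le C/(\theta r)$. Then $g=f+\zeta(g_0-f)$ satisfies (1), and it has values in $O$ for small $r$.

Since $B$ is onto, $B^{-1}(K)$ has density one at the origin. So, for small $r$, the set $B^{-1}(K)\cap(1-\theta)P$ contains a compact set $E$ satisfying (2). Intersecting it with a product of Cantor sets of nearly full measure, we make $E$ totally disconnected. Since $g=g_0$ near $E$, Lemma~\ref{model} gives (3).
\end{proof}

\section{Lowering the rank and filling the gaps}

The condition $p<k+1$ is used only in the next lemma. From now on, constants $C$ depend only on $n,q,k,p$.

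\begin{lemma}\label{proj}
Let $U\subset\R^n$ be a nonempty bounded open set and let $\delta(y)=\dist(y,\partial U)$. Let $\omega:U\to[1,\infty)$ be continuous and let $\eps>0$. There are locally Lipschitz mappings $\Phi:U\to U$ and $\chi:U\to[0,1]$ such that
\begin{enumerate}
\item $|\Phi(y)-y|\le\delta(y)/4$ for all $y\in U$;
\item $\Phi(\{\chi<1\})$ lies in a countable union of simplices of dimension at most $k$;
\item $\int_U(1+\lip\Phi)^p\le C|U|$;
\item $\int_{\spt\chi}\omega\,(1+\lip\Phi+\lip\chi)^p\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Whitney covering of $U$ by countably many balls $B_\alpha=B(z_\alpha,r_\alpha)$, with $r_\alpha=\delta(z_\alpha)/10$, such that the balls $3B_\alpha$ have bounded overlap. Set
\[
\phi_\alpha(y)=\min\{1,(2-|y-z_\alpha|/r_\alpha)_+\}.
\]
On $\spt\phi_\alpha$ we have $|y-z_\alpha|\le\delta(y)/4$ and $\lip\phi_\alpha\le C/\delta$.

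Given numbers $\lambda_\alpha\in[1,2]$, let $\mu(y)$ be the $(k+2)$-th largest of the values $\lambda_\alpha\phi_\alpha(y)$, counted with multiplicity. We define
\[
\psi_\alpha=(\lambda_\alpha\phi_\alpha-\mu)_+,\qquad s=\sum_\alpha\psi_\alpha .
\]
At each point at most $k+1$ of the $\psi_\alpha$ are positive. Moreover $s\le2(k+1)$, and both $\lip\psi_\alpha$ and $\lip s$ are at most $C/\delta$.

We choose the $\lambda_\alpha$ independently and uniformly at random. Fix $y$ and suppose that $s(y)\le t\le\frac12$. The largest of the values $\lambda_\alpha\phi_\alpha(y)$ is at least one. Hence the $k+2$ largest values lie in an interval of length $t$, and their indices satisfy $\phi_\alpha(y)\ge\frac14$. For a given set of $k+2$ such indices, this event has probability at most $(8t)^{k+1}$. The number of these sets is bounded, so $s(y)\le t$ has probability at most $Ct^{k+1}$. As $p<k+1$, the expectation of $s(y)^{-p}$ is at most $C$. By Fubini's theorem we can fix the $\lambda_\alpha$ so that
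\begin{equation}\label{sp}
\int_Us^{-p}\le C|U| .
\end{equation}

Let $t_\alpha\in(0,1]$ be numbers to be chosen, and let $\tau=\max_\alpha t_\alpha\phi_\alpha$. Then $0<\tau\le1$ and $\lip\tau\le C/\delta$. We set
\[
\Phi(y)=y+\frac{\sum_\alpha\psi_\alpha(y)(z_\alpha-y)}{\max\{s(y),\tau(y)\}},\qquad\chi=\min\{1,(2-s/\tau)_+\}.
\]
Property (1) is clear. Where $\chi<1$ we have $s>\tau$, so $\Phi=\sum\psi_\alpha z_\alpha/s$ is a convex combination of at most $k+1$ points $z_\alpha$. This is (2). The numerator in the definition of $\Phi$ is bounded by $s\delta$, and its local Lipschitz constant is bounded by $C$. Therefore $1+\lip\Phi\le C/s$, and (3) follows from \eqref{sp}.

Finally, on $\spt\chi$ we have $s\le2\tau$, whence $\lip\chi\le C/(\delta s)$. So the integral in (4) is at most
\[
C\sum_\alpha\int_{2B_\alpha\cap\{s\le2t_\alpha\}}\omega\,(1+1/\delta)^p\,s^{-p}.
\]
By \eqref{sp}, each term tends to zero with $t_\alpha$. We choose the $t_\alpha$ so that the total is less than $\eps$.
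\end{proof}

We will glue mappings by the following standard fact. Let $f\in W^{1,p}$ and $h$ be continuous on a closed cube and agree outside an open subset $U$ of its interior. If $h$ is locally Lipschitz in $U$ and $Dh\in L^p(U)$, then $h-f\in W_0^{1,p}(U)$. Hence $h\in W^{1,p}$ and $Dh=Df$ a.e.\ outside $U$.

The next proposition replaces the image of the gaps in Proposition~\ref{raise} with a set of low dimension.

\begin{proposition}\label{fill}
Let $P\subset\R^n$ be a cube and let $E\subset P$ be compact and totally disconnected. Let $f,g:\overline P\to\R^q$ be $\Lambda$-Lipschitz, with $\Lambda\ge1$ and $f=g$ on $\partial P$. Suppose that $f(\overline P)$ is countably $k$-rectifiable. Then there is a continuous mapping $h:\overline P\to\R^q$ of class $W^{1,p}$, locally Lipschitz in $U=P\setminus E$, such that
\begin{enumerate}
\item $h=g$ on $E\cup\partial P$ and $|h-f|\le3\Lambda\diam P$;
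\item $h(U)$ is countably $(k+1)$-rectifiable;
\item $\int_U(1+\lip h)^p\le C\Lambda^p|U|$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} ({\em An extension with values in a union of segments})

Let $u=g-f$. For $l\ge1$, choose finite partitions $\mathcal A_l$ of $E$ into compact sets of diameter less than $1/l$, each refining the previous one. Members of different partitions are regarded as distinct. For $A\in\mathcal A_l$ with $l\ge2$, let $A'\in\mathcal A_{l-1}$ be the set containing $A$.

By induction on $l$, we choose Lipschitz functions $\zeta_A:\R^n\to[0,1]$, equal to one near $A$, with support in $P$ and in the $1/l$-neighborhood of $A$. We require that supports of the same level be disjoint, and that $\zeta_{A'}=1$ on $\spt\zeta_A$. We pick $c_A\in u(A)$, put $c_{A'}=0$ when $l=1$, and define
\[
v=\sum_{l\ge1}\sum_{A\in\mathcal A_l}\zeta_A\,(c_A-c_{A'}).
\]
On $\spt\zeta_A$, the partial sum up to the level of $A$ equals $(1-\zeta_A)c_{A'}+\zeta_Ac_A$. On this set, when $l\ge2$, that sum and all later ones lie in the convex hull of $u(A')$. So the series converges uniformly. Outside $E$ it is locally finite.

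Hence $v$ is continuous, $v=u$ on $E\cup\partial P$ and $|v|\le\max|u|$. In $U$ it is locally Lipschitz, with values in the union of the segments $[c_{A'},c_A]$. Consequently $G=f+v$ is continuous, it equals $g$ on $\partial U$, it is locally Lipschitz in $U$, and $G(U)$ is countably $(k+1)$-rectifiable.

\textbf{Step 2.} ({\em Control of the energy})

The energy of $G$ may be infinite, so we use $G$ only on the support of $\chi$. Choose a continuous function $\omega$ on $U$ with
\[
\omega(y)\ge\bigl(\Lambda+\lip G(z)+|G(z)-g(z)|\bigr)^p\qquad\text{whenever }|z-y|\le\delta(y)/4 .
\]
Apply Lemma~\ref{proj} with this weight and $\eps=|U|$. We set $h=g$ on $E\cup\partial P$ and
\[
h=(1-\chi)\,g\circ\Phi+\chi\,G\circ\Phi\qquad\text{in }U .
\]
As $y\to y_0\in\partial U$, we have $\Phi(y)\to y_0$. So $h$ is continuous, and (1) is immediate. Outside $\spt\chi$ we have $\lip h\le\Lambda\lip\Phi$, while on $\spt\chi$ we have $\lip h\le\omega^{1/p}(\lip\Phi+\lip\chi)$. This proves (3), and therefore $h\in W^{1,p}$.

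Where $\chi=1$, the values of $h$ lie in $G(U)$. Where $\chi<1$, they have the form $(1-t)g(z)+tG(z)$, with $t\in[0,1]$ and $z\in U$ belonging to one of countably many simplices of dimension at most $k$. This expression is locally Lipschitz in $(t,z)$, so (2) follows.
\end{proof}

We now set up the iteration. Let $\I=(0,1)^n$ and $D^*=\max\{D,D^+_{k+1}\}$. Consider a continuous mapping $f:\overline\I\to O$ of class $W^{1,p}$ and an open set $U\subset\I$. We call $(f,U)$ {\em admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] $f$ is locally Lipschitz in $U$ and $\cE(f,U):=\int_U(1+\lip f)^p<\infty$.
\item[(b)] $Df$ has rank $n$ a.e.\ in $\I\setminus U$, and $f$ maps almost all of $\I\setminus U$ into a set of finite $\cH_\rho^D$ measure.
\item[(c)] $\dim_Hf(\overline\I)\le D^*$.
\end{enumerate}

\begin{proposition}\label{step}
For every admissible pair $(f,U)$ and every $\eps>0$, there is an admissible pair $(\tilde f,\tilde U)$ such that $\tilde U\subset U$, $\tilde f=f$ outside $U$, and
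\[
|\tilde f-f|\le2\eps,\qquad\int_\I|D\tilde f-Df|^p\le C\,\cE(f,U),\qquad\cE(\tilde f,\tilde U)\le4\eps .
\]
\end{proposition}

\begin{proof}
We may assume that $U\neq\emptyset$.

\textbf{Step 1.} ({\em Lowering the rank})

For a cube $R$ with $\overline R\subset U$, let $\Lambda_R=1+\Lip(f|_{\overline R})$. There is a finite family of disjoint cubes of this kind such that
\[
\int_{U\setminus\bigcup R}(1+\lip f)^p<\eps,\qquad\sum_R\Lambda_R^p|R|\le2\,\cE(f,U),\qquad\Lambda_R\diam R<\eps .
\]
Indeed, we first satisfy the first condition with dyadic cubes, and then subdivide them. Under repeated subdivision the constants $\Lambda_R$ remain bounded, and their upper limit along the cubes containing $y$ is at most $1+\lip f(y)$. So the second condition eventually holds by Fatou's lemma, and so does the third.

On each $R$ we take $\Phi_R$ and $\chi_R$ from Lemma~\ref{proj}, with $\omega=\Lambda_R^p$ and with errors whose sum is less than $\eps$. Let $f_1=f\circ\Phi_R$ on each $R$, and $f_1=f$ elsewhere. Put
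\[
U_1=U\setminus\bigcup\partial R,\qquad V=\bigcup\{y\in R:\chi_R(y)<1\}.
\]
The mapping $f_1$ is continuous, of class $W^{1,p}$ and locally Lipschitz in $U_1$. It satisfies $|f_1-f|\le\eps$ and $f_1(\overline\I)\subset f(\overline\I)$. The set $V$ is open, $f_1(V)$ is countably $k$-rectifiable, and
\begin{equation}\label{f1}
\cE(f_1,U_1)\le C\,\cE(f,U),\qquad\int_{U_1\setminus V}(1+\lip f_1)^p\le2\eps .
\end{equation}

\textbf{Step 2.} ({\em Raising the rank})

Let $y_0\in V$ be a Lebesgue point of $(1+\lip f_1)^p$ at which Proposition~\ref{raise} applies to $f_1$. Set $\Lambda=C(1+\lip f_1(y_0))$, and take $\theta$ so small that $\Lambda^p\theta$ is a sufficiently small multiple of $\eps$.

For every sufficiently small cube $P$ centered at $y_0$, we apply Proposition~\ref{raise} and then Proposition~\ref{fill}. We obtain a compact set $E_P\subset P$ and a continuous mapping $h_P:\overline P\to O$ of class $W^{1,p}$, locally Lipschitz in $P\setminus E_P$. It satisfies $h_P=f_1$ on $\partial P$, $|h_P-f_1|\le\eps$ and
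\begin{equation}\label{hP}
\int_{P\setminus E_P}(1+\lip h_P)^p\le\eps|P|,\qquad\int_P|Dh_P|^p\le C\Lambda^p|P|\le C\int_P(1+\lip f_1)^p .
\end{equation}
Moreover, $Dh_P$ has rank $n$ a.e.\ in $E_P$, the measure $\cH_\rho^D(h_P(E_P))$ is finite, and $h_P(P\setminus E_P)$ is countably $(k+1)$-rectifiable.

By Vitali's theorem, there are finitely many such cubes, with disjoint closures contained in $V$, such that $\int_{V\setminus\bigcup P}(1+\lip f_1)^p<\eps$. We define $\tilde f=h_P$ on each of them, $\tilde f=f_1$ elsewhere, and
\[
\tilde U=U_1\setminus\bigcup_P(\partial P\cup E_P).
\]
The required estimates and condition (a) follow from \eqref{f1} and \eqref{hP}. Up to a null set, $U\setminus\tilde U$ is the union of the sets $E_P$, which gives (b). Finally, $\tilde f(\overline\I)$ is contained in the union of $f(\overline\I)$, the sets $h_P(E_P)$ and a countably $(k+1)$-rectifiable subset of $O$. So (c) follows from Lemma~\ref{cover}.
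\end{proof}

\begin{proof}[Proof of Theorem~\ref{constr}]
We start from a constant mapping $f_1$ and $U_1=\I$, which form an admissible pair. Suppose that $(f_i,U_i)$ has been defined. By (c), the compact set $f_i(\overline\I)$ is covered by finitely many open $\rho$-balls, whose radii $r$ are less than one and satisfy
\begin{equation}\label{content}
\sum r^{D^*+1/i}<1/i .
\end{equation}
Let $W_i$ be the intersection of $O$ with the union of these balls. Choose $\eps_i\le2^{-i}$, with $\eps_i\le\eps_{i-1}/2$ if $i>1$, so small that the closed Euclidean $4\eps_i$-neighborhood of $f_i(\overline\I)$ lies in $W_i$. Proposition~\ref{step}, applied with $\eps=\eps_i$, defines $(f_{i+1},U_{i+1})$.

Since $\cE(f_{i+1},U_{i+1})\le4\cdot2^{-i}$, the sequence $f_i$ converges uniformly and in $W^{1,p}$ to a continuous mapping $f$. We have $f=f_i$ outside $U_i$, and $|U_i|\le\cE(f_i,U_i)\to0$. By (b), $Df$ has rank $n$ a.e., and almost all of $\I$ is mapped into a set of $\sigma$-finite $\cH_\rho^D$ measure.

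Finally, $|f-f_i|\le4\eps_i$, so $f(\overline\I)\subset W_i$ for every $i$. By \eqref{content}, $\cH_\rho^s(f(\overline\I))=0$ for all $s>D^*$.
\end{proof}

\section{Hypersurfaces and surfaces of higher codimension}

It remains to match the lower bound of Theorem~\ref{frob} with the upper bound of Theorem~\ref{constr}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=q-1$ and $k=\min\{\lfloor p\rfloor,q-2\}$. Since $m_1\ge2$, the definition of $j$ gives $j=d_{q-k}$.

Let $\ct$ be a $k$-closed graded hyperplane of $\cg_x$. It contains all layers but one, say $V_i$, so $\deg\ct=Q-i$. We claim that $i\le j$, and we may assume that $i\ge2$. Then $\ct$ contains $V_1$ and $V_{i-1}$, but it does not contain $[V_1,V_{i-1}]=V_i$. As $\ct$ is $k$-closed, we must have $i\le a_k$. So at least $k$ homogeneous basis vectors of $\ct$ have degree at least $i$. Counting also the missing direction of $V_i$, we get $d_{q-k}\ge i$, as claimed. Assertion (1) now follows from Theorem~\ref{frob}.

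For (2), it suffices by (1) to find an example of dimension at most $Q-j$. If $j=1$, any smooth embedding of the cube in a chart works, by Lemma~\ref{cover} and $D^+_{q-1}=Q-1$.

If $j\ge2$, then $k=\lfloor p\rfloor$ and $q-k\ge3$. We apply Theorem~\ref{constr}, where now
\[
D=D^-_{q-k-1}+D_k^+=Q-d_{q-k}=Q-j .
\]
Consecutive degrees differ by at most one, so $d_{q-k}\le d_1+d_{q-k-1}\le D^-_{q-k-1}$. Hence $D^+_{k+1}=D_k^++d_{q-k}\le D$, and the image has dimension at most $Q-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
Homogeneous subgroups correspond to graded subalgebras, and the Hausdorff dimension of a subgroup is the degree of its algebra. Parametrizing subgroups by the exponential map, we get $\Delta(n,p)\le Q_n$ for every $p$. For $p\ge n-1$, Theorem~\ref{frob} with $k=n-1$ gives the opposite inequality. This proves (1).

For (2), let $k=\lfloor p\rfloor\le n-2$. An $n$-dimensional graded subspace $\ct$ has degree $n+\dim\ct_2$, and $\dim\ct_2\ge n-m_1$. If it is $k$-closed, then either $\dim\ct_2\ge k$, or $a_k=1$ and $\ct$ is a subalgebra. So Theorem~\ref{frob} gives the lower bound.

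For the upper bound we use Theorem~\ref{constr}. Here $d_{q-k}\le2\le D^-_{n-k}$, so $D^+_{k+1}\le D$. Moreover,
\[
D=n+(n-k-m_1)_++\min\{k,q-m_1\}\le n+\max\{k,n-m_1\}.
\]
Together with $\Delta(n,p)\le Q_n$, this completes the proof.
\end{proof}

We end by showing that, in higher step and codimension, $k$-closed subspaces alone do not determine $\Delta(n,p)$.

\begin{example}\label{ex}
Take the free nilpotent Lie algebra of step three with generators $e_1,e_2,e_3$, and let $u=[e_1,e_3]$. Let $\cg$ be its quotient by the span of $[e_1,u]$ and $[e_2,u]$. The subspace $\ct=\spa\{e_1,e_2,u\}$ is $1$-closed and has degree four. We claim that nevertheless $\Delta(3,1)\ge5$ in the corresponding group.

Otherwise, by Lemma~\ref{mass}, there is a $W^{1,1}$ surface $f$ of dimension three with $\deg T_y\le4$ a.e. We regard $T_y$ as a subspace of $\cg$, by left translation. At a.e.\ point, either $T_y=V_1$ or the degrees of $\gr T_y$ are $2,1,1$. In the second case, Theorem~\ref{frob} shows that the two layers of $\gr T_y$ commute.

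The third layer of the free algebra is $V_1\otimes V_2$ modulo the Jacobi tensor, which has rank three. Hence, for $a\in V_1$ and $z\in V_2$, the relation $[a,z]=0$ in $\cg$ forces $a\otimes z=c\otimes u$ with $c\in\spa\{e_1,e_2\}$. So in the second case $\gr T_y=\ct$. In both cases
\[
\spa\{e_1,e_2\}\subset T_y\subset V_1+\R u .
\]
Let $\eta$ be a left invariant $1$-form vanishing on $V_1+\R u$, with $\eta([e_1,e_2])=1$. Then $f^*\eta=0$ and $f^*(d\eta)\neq0$ a.e., contradicting Theorem~\ref{ext}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Alberti} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991), 110--118.

\bibitem{AMM} G. Alberti, A. Massaccesi, A. Merlo, \emph{Frobenius theorem and fine structure of tangency sets to non-involutive distributions}, arXiv:2506.03715.

\bibitem{AMS} G. Alberti, A. Massaccesi, E. Stepanov, \emph{On the geometric structure of currents tangent to smooth distributions}, arXiv:1907.07456.

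\bibitem{Balogh} Z. M. Balogh, \emph{Size of characteristic sets and functions with prescribed gradient}, J. Reine Angew. Math. 564 (2003), 63--83.

\bibitem{BHT} Z. M. Balogh, R. Hoefer-Isenegger, J. T. Tyson, \emph{Lifts of Lipschitz maps and horizontal fractals in the Heisenberg group}, Ergodic Theory Dynam. Systems 26 (2006), 621--651.

\bibitem{BT} Z. M. Balogh, J. T. Tyson, \emph{Hausdorff dimensions of self-similar and self-affine fractals in the Heisenberg group}, Proc. London Math. Soc. 91 (2005), 153--183.

\bibitem{BTW} Z. M. Balogh, J. T. Tyson, B. Warhurst, \emph{Sub-Riemannian vs.\ Euclidean dimension comparison and fractal geometry on Carnot groups}, Adv. Math. 220 (2009), 560--619.

\bibitem{CEM} F. Corni, F. Essebei, V. Magnani, \emph{A minimal regularity for the area formula in the Engel group}, arXiv:2602.00346.

\bibitem{DG} C. De Lellis, F. Ghiraldin, \emph{An extension of the identity Det $=$ det}, C. R. Math. Acad. Sci. Paris 348 (2010), 973--976.

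\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{FMO} D. Faraco, C. Mora-Corral, M. Oliva, \emph{Sobolev homeomorphisms with gradients of low rank via laminates}, arXiv:1603.04047.

\bibitem{FF} H. Federer, W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem{Gromov} M. Gromov, \emph{Carnot-Carath\'eodory spaces seen from within}, in: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem{Haj} P. Haj{\l}asz, \emph{Approximation of Sobolev mappings}, Nonlinear Anal. 22 (1994), 1579--1591.

\bibitem{MMM} V. Magnani, J. Mal\'y, S. Mongodi, \emph{A low rank property and nonexistence of higher dimensional horizontal Sobolev sets}, J. Geom. Anal. 25 (2015), 1444--1458.

\bibitem{MV} V. Magnani, D. Vittone, \emph{An intrinsic measure for submanifolds in stratified groups}, J. Reine Angew. Math. 619 (2008), 203--232.

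\bibitem{MZ} V. Magnani, A. Zapadinskaya, \emph{A Gromov's dimension comparison estimate for rectifiable sets}, Selecta Math. (N.S.) 23 (2017), 1153--1174; arXiv:1507.07346.

\bibitem{Muller} S. M\"uller, \emph{Det $=$ det. A remark on the distributional determinant}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 13--17.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\end{thebibliography}

\end{document}
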